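\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}
\newcommand{\wS}{\widetilde S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the heat semigroup characterizations of
Orlicz--Hardy spaces on strongly Lipschitz domains
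\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 42B30;
Secondary 42B35, 42B25, 35J25.\endgraf
\emph{Keywords}: Orlicz--Hardy space, Dirichlet heat kernel, nontangential
maximal function, area function, energy inequality, extension operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\rn$ be a strongly Lipschitz domain with unbounded
complement. Let $L$ be a Dirichlet elliptic operator in divergence form on
$\Omega$, with complex coefficients, whose heat kernel obeys Gaussian and
H\"older bounds. D.~Yang and S.~Yang proved that the space of restrictions to
$\Omega$ of the Orlicz--Hardy space $H_\Phi(\rn)$ is characterized by the
nontangential maximal function and by two area functions of $e^{-tL}$. This
paper gives a short proof of their theorem. One weighted energy inequality
supplies all the required estimates for derivatives of solutions, and one
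explicit formula extends a function from $\Omega$ to $\rn$. On bounded domains
the argument also removes two additional hypotheses from the original statement.
\end{abstract}

\section{Introduction}\label{s1}

Fefferman and Stein \cite{fs72} showed that membership in $H^p(\rn)$ can be
tested with maximal functions or with area functions. Janson \cite{ja80} and
Viviani \cite{vi87} developed the corresponding theory with an Orlicz function
$\Phi$ in place of $t^p$. Hardy spaces on domains were studied by Miyachi
\cite{m90} and by Chang, Krantz and Stein \cite{cks93}. On a strongly Lipschitz
domain, Auscher and Russ \cite{ar03} described the restrictions of $H^1(\rn)$
through the semigroups of an elliptic operator with Dirichlet boundary
condition. D.~Yang and S.~Yang \cite[Theorem 1.1]{yy13} obtained heat semigroup
characterizations in the Orlicz scale, and theirs is the theorem reproved here.

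Later work has treated rougher sets under other restrictions. Maximal
characterizations for self-adjoint operators are given in \cite{bdl,yy18}. The
area function characterization is proved in \cite{yy22} for real coefficients
on bounded NTA domains, by reflection and atomic decompositions. Bechtel and
B\"ohnlein \cite{bb} prove it for $p=1$ and mixed boundary conditions, by
duality. We keep the full setting of \cite{yy13}: the coefficients are complex,
the domain may be bounded or unbounded, and $\Phi$ is an Orlicz function.

We now give the definitions. Points of $\rn$ are measured in the supremum norm,
so the open balls $B(x,s)$ are cubes. A \emph{strongly Lipschitz domain} is a
connected open set $\Omega\subsetneq\rn$ bounded by finitely many pieces of
rotated Lipschitz graphs, no more than one of which is unbounded. As usual,
$\Omega$ lies on one side of its boundary. Thus it agrees with the region above
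such a graph near each boundary point, and also outside a bounded set when
$\partial\Omega$ is unbounded. Put
$$d:=2\diam(\Omega)\in(0,\infty],\qquad \delta(y):=\dist(y,\rn\setminus\Omega).$$

Let $A$ be a measurable complex matrix function such that
$|A\xi|\le\kappa^{-1}|\xi|$ and
$\Re(A\xi\cdot\overline\xi)\ge\kappa|\xi|^2$ for all $\xi\in\mathbb C^n$, where
$\kappa>0$ and the norms are Euclidean. Let $L=-\mathrm{div}(A\nabla)$ be the
associated maximal accretive operator on $L^2(\Omega)$ with Dirichlet boundary
condition. Then $D(L)\subset W^{1,2}_0(\Omega)$ and
\begin{equation}\label{form}
\int_\Omega (Lw)\,\overline\varphi=\int_\Omega A\nabla w\cdot\overline{\nabla\varphi}
\qquad(w\in D(L),\ \varphi\in W^{1,2}_0(\Omega)).
\end{equation}

For $\Phi$ as in Section \ref{s2.2}, the Luxemburg quasi-norm on a set $E$ is
$$\|U\|_{L^\Phi(E)}:=\inf\Big\{\lambda>0:\ \int_E\Phi(|U|/\lambda)\le1\Big\}.$$
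Fix a large integer $N\ge n+1$. The \emph{grand maximal function} of
$F\in\mathcal S'(\rn)$ is $\cg F(x):=\sup_{\phi,\,s>0}|F*\phi_s(x)|$. Here
$\phi_s:=s^{-n}\phi(\cdot/s)$, and $\phi$ ranges over the Schwartz functions
with $|\partial^\alpha\phi(z)|\le(1+|z|)^{-N}$ for $|\alpha|\le N$.

\begin{definition}
The space $H_\Phi(\rn)$ consists of the $F\in\mathcal S'(\rn)$ for which
$\|F\|_{H_\Phi(\rn)}:=\|\cg F\|_{L^\Phi(\rn)}$ is finite. The space
$H_{\Phi,r}(\Omega)\subset\cd'(\Omega)$ consists of their restrictions to
$\Omega$, with
$$\|f\|_{H_{\Phi,r}(\Omega)}:=\inf\{\|F\|_{H_\Phi(\rn)}:\ F|_\Omega=f\}.$$
\end{definition}

For $a>0$, $x\in\rn$ and a function $g$ on $\Omega\times(0,d)$, let
\begin{gather*}
\Gamma_a(x):=\{(y,t)\in\Omega\times(0,d):\ |x-y|<at\},\\
\ca^ag(x):=\Big(\iint_{\Gamma_a(x)}|g(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
\end{gather*}
Given $f\in L^2(\Omega)$, we always write $u(y,t):=e^{-t^2L}f(y)$, and we set
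$$\cn_h^af(x):=\sup_{\Gamma_a(x)}|u|,\qquad
\wS_h^af:=\ca^a(t\nabla u),\qquad S_h^af:=\ca^a(t^2Lu).$$
The superscript is omitted when $a=1$. In \cite{yy13} the factor $t^n$ is
replaced by $|B(x,t/2)\cap\Omega|$. The two are comparable for $x\in\Omega$, by
Lemma \ref{l-geo} below.

\begin{definition}
For $X\in\{\cn_h,\wS_h,S_h\}$, the space $H_{\Phi,X}(\Omega)$ is the completion
of $\{f\in L^2(\Omega):\ Xf\in L^\Phi(\Omega)\}$ for the quasi-norm
$\|Xf\|_{L^\Phi(\Omega)}$. If $\Omega$ is bounded and $X\in\{\wS_h,S_h\}$, the
space $H_{\Phi,X,d}(\Omega)$ is the completion of the same set for
\begin{equation}\label{extra}
\|Xf\|_{L^\Phi(\Omega)}+\inf\big\{\lambda>0:\
\Phi\big(\|e^{-d^2L}f\|_{L^1(\Omega)}/\lambda\big)\le1\big\}.
\end{equation}
\end{definition}

The property $(G_\beta)$ and Assumption (A), both taken from \cite{yy13}, are
stated in Section \ref{s2}.

\begin{theorem}\label{t1.1}
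Suppose that $\Omega$ is a strongly Lipschitz domain with unbounded complement,
that $L$ has the property $(G_{\diam(\Omega)})$, and that $\Phi$ satisfies
Assumption {\rm(A)}.
\begin{enumerate}
\item[\rm(i)] Whether or not $\Omega$ is bounded,
$$H_{\Phi,r}(\Omega)=H_{\Phi,\cn_h}(\Omega)=H_{\Phi,\wS_h}(\Omega)
=H_{\Phi,S_h}(\Omega)$$
with equivalent quasi-norms.
\item[\rm(ii)] If $\Omega$ is bounded, these spaces also equal
$H_{\Phi,\wS_h,d}(\Omega)$ and $H_{\Phi,S_h,d}(\Omega)$, with equivalent
quasi-norms.
\end{enumerate}
\end{theorem}

This contains all of \cite[Theorem 1.1]{yy13}. For bounded $\Omega$, that
theorem discards the second term of \eqref{extra} only when $n\ge3$ and
$(G_\infty)$ holds. Neither hypothesis is needed here.

We shall prove that, for every $a>0$ and $f\in L^2(\Omega)$,
\begin{equation}\label{chain}
\begin{split}
\|f\|_{H_{\Phi,r}(\Omega)}&\gs\|\cn_h^{4a}f\|_{L^\Phi(\Omega)}
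\gs\|\wS_h^{2a}f\|_{L^\Phi(\Omega)}\\
&\gs\|S_h^{a}f\|_{L^\Phi(\Omega)}\gs\|f\|_{H_{\Phi,r}(\Omega)}.
\end{split}
\end{equation}
The order of the four steps is that of \cite{yy13}. Since $a$ is arbitrary, we
may lose a factor in the aperture at each step, and no theorem on change of
aperture is required. The first and third inequalities come from pointwise
bounds. The second and third come from one energy inequality, Lemma
\ref{l-energy}, with two different weights. This replaces the good-$\lambda$
inequality and the covering arguments of \cite{yy13}.

The main change is in the last step. In \cite{yy13}, each piece of a tent space
decomposition is cut into annuli and Whitney cubes and then reflected, and its
remaining mass is moved to the boundary along a chain of cubes. We instead
correct the kernel of the reproducing formula once, before decomposing anything,
by subtracting its mass from a set outside $\Omega$; see \eqref{psi}. The
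corrected kernel has integral zero on $\rn$, so no case distinction about the
position of a cube arises. The proof also needs no functional calculus and no
pointwise bounds for derivatives of the heat kernel.

Several ingredients are known. Estimating an area function on the set where the
maximal function is small goes back to \cite{fs72}. The use of Caccioppoli's
inequality for $Lu$ to compare the two area functions comes from Hofmann and
Mayboroda \cite{hm09} and from \cite{yy13}. Lemma \ref{l-tent} is a dyadic form
of the tent space decomposition of Coifman, Meyer and Stein \cite{cms85}. Its
stopping time, and the summation in Proposition \ref{p1}, are in the manner of
Frazier and Jawerth \cite{fj90}. Balancing the mass of an \emph{atom} outside the
domain is the device of \cite{m90,cks93,ar03}; see also \cite{sh}. Lemma
\ref{l-mass} is a relative of Fact 2 in \cite{yy13}. The contribution here is to
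apply this device to the kernel, and to arrange the other steps around one
energy inequality.

All these ingredients are proved below in the form in which we use them. For
\eqref{chain} we assume only the Hardy--Littlewood maximal theorem and basic
facts on Sobolev spaces and analytic semigroups. To identify the completions we
use one classical result on $\rn$ (see \cite{vi87} and \cite[Sections 3 and
5]{ky14}):
\begin{equation}\label{classical}
\begin{gathered}
H_\Phi(\rn)\text{ is complete and embeds continuously in }\mathcal S'(\rn),\\
\text{and }H_\Phi(\rn)\cap L^2(\rn)\text{ is dense in it.}
\end{gathered}
\end{equation}

Section \ref{s2} collects facts about $\Omega$, $L$ and $\Phi$, and Section
\ref{s3} proves Theorem \ref{t1.1}.

We close with our conventions. The hypotheses of Theorem \ref{t1.1} are in force
from now on. Constants in $\ls$, $\gs$ and $\sim$ may depend on $n$, $N$,
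$\Omega$, $L$, $\Phi$ and $a$. Functions on $\Omega$ are extended by zero, and
$\|\cdot\|_2$ is the $L^2$ norm in the space variable. The operator $M$ is the
Hardy--Littlewood maximal operator, and $M_\gamma U:=M(|U|^\gamma)^{1/\gamma}$.
A cube $Q$ has center $x_Q$ and side $\ell(Q)$, and $3Q$ is the concentric open
cube of side $3\ell(Q)$. Finally, $s_+:=\max\{s,0\}$.

\section{Preliminaries}\label{s2}

\subsection{The domain and the operator $L$}\label{s2.1}

The following standard property is all that we use about the shape of $\Omega$.

\begin{lemma}\label{l-geo}
We have
\begin{align}
|B(y,s)\cap\Omega|&\gs s^n\qquad(y\in\Omega,\ 0<s<d),\label{int}\\
|B(\xi,s)\setminus\Omega|&\gs s^n\qquad(\xi\in\partial\Omega,\ s>0).\label{ext}
\end{align}
\end{lemma}

\begin{proof}
Consider first balls centered on $\partial\Omega$. Each side of a Lipschitz
graph contains a cone of fixed opening with vertex at any given point of the
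graph. By compactness, both bounds therefore hold for small $s$, and hence for
$s$ in any bounded range. If $\Omega$ is bounded, \eqref{ext} is obvious for
large $s$. If $\Omega$ is unbounded, then, its complement being unbounded too,
it differs from the region above a graph by a bounded set. The cones then give
both bounds for large $s$. Finally, if $y\in\Omega$, then either
$B(y,s/2)\subset\Omega$, or $B(y,s)\supset B(\xi,s/2)$ for some
$\xi\in\partial\Omega$.
\end{proof}

The semigroup $e^{-tL}$ is analytic and contractive on $L^2(\Omega)$, and $L^*$
is the operator of the same kind with matrix $A^*$; see \cite{o05}.

\begin{definition}
The operator $L$ has the \emph{property} $(G_\beta)$ if there are $C,c>0$ and
$\mu\in(0,1]$ such that, for $0<t<\beta$, the operator $e^{-tL}$ has a kernel
$K_t$ satisfying, for all $x,y,y'\in\Omega$,
\begin{gather*}
|K_t(x,y)|\le Ct^{-n/2}e^{-c|x-y|^2/t},\\
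|K_t(x,y)-K_t(x,y')|+|K_t(y,x)-K_t(y',x)|\le Ct^{-(n+\mu)/2}|y-y'|^\mu.
\end{gather*}
\end{definition}

By continuity, the identity $K_{t+s}(x,y)=\int_\Omega K_t(x,z)K_s(z,y)\,dz$ holds
at every point. It shows that $(G_\beta)$ implies $(G_{2\beta})$ with the same
$\mu$. We may therefore use both bounds for $0<t<d^2$. Let
$k_t(x,y):=K_{t^2}(x,y)$, extended by zero to $\rn\times\rn$.

\begin{lemma}\label{l-kernel}
Fix $\nu\in(0,\mu)$. For $0<t<d$ and $x,y,y'\in\rn$ with $|y-y'|\le4t$,
\begin{align}
|k_t(x,y)|&\ls t^{-n}e^{-2|x-y|/t},\label{size}\\
|k_t(x,y)-k_t(x,y')|&\ls t^{-n}\big(|y-y'|/t\big)^\nu e^{-|x-y|/t}.\label{holder}
\end{align}
\end{lemma}

\begin{proof}
The first bound is clear. For $x\in\Omega$, the function
$w:=\overline{k_t(x,\cdot)}$ lies in the range of $e^{-t^2L^*/2}$, and hence in
$W^{1,2}_0(\Omega)$. Being H\"older continuous on $\Omega$, it has a limit at
each $\xi\in\partial\Omega$. Suppose that this limit is not zero. Then
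$\min\{|w|,\varepsilon\}=\varepsilon\one_\Omega$ on a small ball $B$ centered at
$\xi$, for some $\varepsilon>0$. So $\one_\Omega\in W^{1,2}(B)$. A Sobolev
function with two values has zero gradient, so $\one_\Omega$ is almost everywhere
constant on $B$. This contradicts \eqref{ext}, since $B\cap\Omega$ is open and
nonempty.

Thus $w$ vanishes on $\partial\Omega$, and the H\"older bound of order $\mu$ holds
for all $y,y'\in\rn$. A weighted geometric mean of this bound and the Gaussian
bound gives \eqref{holder}.
\end{proof}

The next lemma is the usual parabolic energy inequality.

\begin{lemma}\label{l-energy}
Let $0\le\tau<\epsilon<T<\infty$, and let $w(\cdot,t):=e^{-(t^2-\tau^2)L}w_0$ with
$w_0\in L^2(\Omega)$. If $\zeta$ is a bounded real Lipschitz function on
$\rn\times[\epsilon,T]$, then
\begin{multline*}
\int_\epsilon^T\!\!\int_\Omega|t\nabla w|^2\zeta^2\,\frac{dy\,dt}t\\
\ls\|(w\zeta)(\cdot,\epsilon)\|_2^2+\int_\epsilon^T\!\!\int_\Omega|w|^2
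\big(|t\nabla\zeta|^2+|t\zeta\partial_t\zeta|\big)\,\frac{dy\,dt}t,
\end{multline*}
with a constant depending only on $\kappa$.
\end{lemma}

\begin{proof}
We have $\partial_tw=-2tLw$ and $\zeta^2w\in W^{1,2}_0(\Omega)$. By \eqref{form},
ellipticity and Young's inequality, for almost every $t$,
\begin{align*}
\frac d{dt}\int|w|^2\zeta^2
&=-4t\,\Re\int A\nabla w\cdot\overline{(\zeta^2\nabla w+2\zeta w\nabla\zeta)}
+2\int|w|^2\zeta\partial_t\zeta\\
&\le-2\kappa t\int|\nabla w|^2\zeta^2
+\int|w|^2\big(8\kappa^{-3}t|\nabla\zeta|^2+2|\zeta\partial_t\zeta|\big).
\end{align*}
Integrate over $(\epsilon,T)$.
\end{proof}

\subsection{Orlicz functions}\label{s2.2}

\noindent\textbf{Assumption (A).} \emph{The function
$\Phi:(0,\infty)\to(0,\infty)$ is continuous, strictly increasing and
subadditive. For some $p\in(\frac n{n+\mu},1]$ and all $s>0$,
$$\Phi(st)\le t^p\Phi(s)\quad(0<t\le1),\qquad \Phi(st)\ls t\Phi(s)\quad(t\ge1).$$}

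In the terminology of \cite{yy13}, these inequalities say that $\Phi$ has
strictly critical lower type greater than $n/(n+\mu)$ and upper type $1$. We put
$\Phi(0):=0$ and $\Phi(\infty):=\infty$, and we fix $\nu\in(0,\mu)$ and $\gamma$
with
$$\frac n{n+\nu}<\gamma<p.$$
If $C\ge1$, then $\Phi(C^{-1/p}s)\le C^{-1}\Phi(s)$. So an inequality
$\int\Phi(V)\le C\int\Phi(U)$ that persists when $U$ and $V$ are multiplied by the
same constant gives $\|V\|_{L^\Phi}\le C^{1/p}\|U\|_{L^\Phi}$. It therefore
suffices to estimate integrals. Summing geometric series gives, for $s>0$,
\begin{equation}\label{series}
\Phi(s)\sim\sum_{j\in\mathbb Z:\,2^j<s}\Phi(2^j)
\sim\sum_{j\in\mathbb Z}\Phi(2^j)\min\{(s/2^j)^\gamma,(s/2^j)^2\}.
\end{equation}

\begin{lemma}\label{l-level}
Let $U$ and $V$ be nonnegative measurable functions such that
$$|\{V>\lambda\}|\ls\int\min\{(U/\lambda)^\gamma,(U/\lambda)^2\}
\qquad\text{for all }\lambda>0.$$
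Then $\int\Phi(V)\ls\int\Phi(U)$. In particular,
$\int\Phi(M_\gamma U)\ls\int\Phi(U)$.
\end{lemma}

\begin{proof}
Take $\lambda=2^j$, multiply by $\Phi(2^j)$, sum over $j$, and use
\eqref{series}. For the last assertion, the weak type $(1,1)$ of $M$ gives
$|\{M_\gamma U>\lambda\}|\ls\int_{\{2U^\gamma>\lambda^\gamma\}}(U/\lambda)^\gamma$.
\end{proof}

\begin{lemma}\label{l-mol}
Let $R$ be a cube and $\lambda>0$. Suppose that $b\in L^2(\rn)$ satisfies
$$\|b\|_2\ls\lambda|R|^{1/2},\qquad
\cg b(x)\ls\lambda\Big(\frac{\ell(R)}{|x-x_R|}\Big)^{n+1}\quad(x\notin3R).$$
Then $\int_\rn\Phi(\cg b)\ls\Phi(\lambda)|R|$.
\end{lemma}

\begin{proof}
On $3R$, use $\Phi(s)\ls\Phi(\lambda)(1+s^2/\lambda^2)$ and
$\|\cg b\|_2\ls\|Mb\|_2\ls\|b\|_2$. Outside $3R$, the integrand is at most a
constant times $\Phi(\lambda)(\ell(R)/|x-x_R|)^{(n+1)p}$, and $(n+1)p>n$.
\end{proof}

\section{Proof of Theorem \ref{t1.1}}\label{s3}

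Fix $a>0$. The four propositions of this section give the four inequalities in
\eqref{chain}, in order.

\begin{proposition}\label{p1}
If $f\in L^2(\Omega)$, $F\in\mathcal S'(\rn)$ and $F|_\Omega=f$, then
$\cn_h^af\ls M_\gamma(\cg F)$ on $\Omega$. Consequently,
$\int_\Omega\Phi(\cn_h^af)\ls\int_\rn\Phi(\cg F)$.
\end{proposition}

\begin{proof}
We split the heat kernel into smooth bumps compactly supported in $\Omega$, on
which $f$ and $F$ act in the same way. Fix $x\in\Omega$ and
$(y,t)\in\Gamma_a(x)$, and put
$$w:=k_t(y,\cdot),\qquad\omega(z):=t^{-n}e^{-|z-x|/t},\qquad\ell_j:=2^{-j}t
\quad(j\ge0).$$
Choose $0\le\beta\in C_c^\infty(B(0,1))$ with
$\sum_{i\in\mathbb Z^n}\beta(\cdot-i)=1$, so that $\int\beta=1$. Let
$$w_j:=\beta_{\ell_j}*\big(w\one_{\{\delta>2\ell_j\}}\big).$$
This is a smooth function supported in $\{\delta\ge\ell_j\}$. If
$|z'-z|<\ell_j$, then \eqref{holder} gives
$$\big|\big(w\one_{\{\delta>2\ell_j\}}\big)(z')-w(z)\big|\ls2^{-j\nu}\omega(z).$$
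Indeed, when $\delta(z')\le2\ell_j$, the point $z$ is within $3\ell_j$ of a point
outside $\Omega$, where $w$ vanishes. It follows that
$|w_j-w|\ls2^{-j\nu}\omega$ and that
$|\partial^\alpha w_j|\ls\ell_j^{-|\alpha|}2^{-j\nu}\omega$ for
$0<|\alpha|\le N$. Put $v_0:=w_0$ and $v_j:=w_j-w_{j-1}$ for $j\ge1$. Then
$w=\sum_jv_j$ in $L^2$, and
$$|\partial^\alpha v_j|\ls\ell_j^{-|\alpha|}2^{-j\nu}\omega\qquad(|\alpha|\le N).$$

Fix $j$. Each function $v_{j,i}:=\beta(\ell_j^{-1}\cdot-i)\,v_j$ belongs to
$C_c^\infty(\Omega)$ and is supported in $B_i:=B(\ell_ji,\ell_j)$. The definition
of $\cg$, applied at any point of $B_i$, gives
$$\Big|\int_\Omega fv_{j,i}\Big|=|\langle F,v_{j,i}\rangle|
\ls2^{-j\nu}\ell_j^n\inf_{B_i}(\omega\,\cg F).$$
The cubes $B_i$ have bounded overlap, and $\gamma<1$. Hence
\begin{align*}
\Big|\int_\Omega fv_j\Big|
&\ls2^{-j\nu}\ell_j^n\Big(\sum_i\inf_{B_i}(\omega\,\cg F)^\gamma\Big)^{1/\gamma}
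\ls2^{-j\nu}\ell_j^{n-n/\gamma}\Big(\int_\rn(\omega\,\cg F)^\gamma\Big)^{1/\gamma}\\
&\ls2^{-j(n+\nu-n/\gamma)}M_\gamma(\cg F)(x).
\end{align*}
Since $n+\nu>n/\gamma$, summing over $j$ gives
$|u(y,t)|\ls M_\gamma(\cg F)(x)$. Lemma \ref{l-level} yields the integral
inequality.
\end{proof}

\begin{proposition}\label{p2}
For $f\in L^2(\Omega)$, we have
$\int_\Omega\Phi(\wS_h^af)\ls\int_\Omega\Phi(\cn_h^{2a}f)$.
\end{proposition}

\begin{proof}
Put $U:=\cn_h^{2a}f$, fix $\lambda>0$, and let
$E:=\{x\in\Omega:\ U(x)\le\lambda\}$. We claim that
\begin{equation}\label{good}
\int_E(\wS_h^af)^2\ls\int_\Omega\min\{U,\lambda\}^2.
\end{equation}
We may assume that $E\ne\emptyset$. Define
$$\rho(y):=\dist(y,E)/a,\qquad\zeta(y,t):=\min\{1,(2-\rho(y)/t)_+\}.$$
Then $\zeta=1$ on $\Gamma_a(x)$ for every $x\in E$. A point of
$\Omega\times(0,d)$ at which $\zeta\ne0$ lies in $\Gamma_{2a}(x)$ for some
$x\in E$, so $|u|\le\lambda$ there. Also $|u(y,t)|\le U(y)$. Finally, almost
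everywhere,
$$|t\nabla\zeta|+|t\partial_t\zeta|\ls\one_{\{\rho(y)/2<t<\rho(y)\}},$$
and the right side vanishes for $y\in E$. Lemma \ref{l-energy} therefore gives,
for $0<\epsilon<T<d$,
\begin{align*}
\int_\epsilon^T\!\!\int_\Omega|t\nabla u|^2\zeta^2\,\frac{dy\,dt}t
&\ls\int_\Omega\min\{U,\lambda\}^2+\lambda^2|\Omega\setminus E|\log2\\
&\ls\int_\Omega\min\{U,\lambda\}^2.
\end{align*}
Let $\epsilon\to0$ and $T\to d$. Fubini's theorem then gives \eqref{good}.

By \eqref{good} and Chebyshev's inequality,
$$|\{x\in\Omega:\ \wS_h^af(x)>\lambda\}|
\le|\Omega\setminus E|+\lambda^{-2}\int_E(\wS_h^af)^2
\ls\int_\Omega\min\{1,(U/\lambda)^2\}.$$
Now apply Lemma \ref{l-level}.
\end{proof}

\begin{proposition}\label{p3}
For $f\in L^2(\Omega)$ and $x\in\rn$, we have $S_h^af(x)\ls\wS_h^{2a}f(x)$.
\end{proposition}

\begin{proof}
Fix $0<\epsilon<T<d$, and let $\|\cdot\|$ be the norm of
$L^2(\Omega\times(\epsilon,T),\,dy\,dt/t^{n+1})$. Put
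$$v:=Lu,\qquad\eta(y,t):=\Big(1-\frac\epsilon t-\frac{|x-y|}{2at}\Big)_+,
\qquad I:=\|\eta^2t^2v\|<\infty.$$
We have $0\le\eta\le1$, $\eta(\cdot,\epsilon)=0$ and
$|t\nabla\eta|+|t\partial_t\eta|\ls1$. Lemma \ref{l-energy} applies to $w=v$,
with $\tau=\epsilon/2$. With the weight $\zeta=t^{2-n/2}\eta^3$, it gives
$$\|\eta^3t^3\nabla v\|\ls I.$$
Next, \eqref{form} with the test function $\eta^4v$ gives
\begin{align*}
I^2&=\int_\epsilon^T\!\!\int_\Omega t^4A\nabla u\cdot
\overline{(\eta^4\nabla v+4\eta^3v\nabla\eta)}\,\frac{dy\,dt}{t^{n+1}}\\
&\ls\|\eta t\nabla u\|\,\big(\|\eta^3t^3\nabla v\|+I\big)\ls\wS_h^{2a}f(x)\,I.
\end{align*}
Thus $I\ls\wS_h^{2a}f(x)$. As $\epsilon\to0$, the function $\eta$ increases to a
limit that is at least $1/2$ on $\Gamma_a(x)$. Letting also $T\to d$ completes
the proof.
\end{proof}

Square this inequality, integrate it over $x\in\rn$, and use Lemma
\ref{l-energy} with $\zeta=1$. The result is
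\begin{equation}\label{square}
\int_0^d\|t^2Le^{-t^2L}f\|_2^2\,\frac{dt}t
\ls\int_0^d\|t\nabla e^{-t^2L}f\|_2^2\,\frac{dt}t\ls\|f\|_2^2.
\end{equation}
The same argument applies to $L^*$.

\begin{proposition}\label{p4}
Each $f\in L^2(\Omega)$ has an extension $F\in L^2(\rn)$, depending linearly on
$f$, such that $\int_\rn\Phi(\cg F)\ls\int_\Omega\Phi(S_h^af)$. If $\Omega$ is
bounded, then also
\begin{equation}\label{low}
\Phi\big(\|e^{-d^2L}f\|_2\big)\ls\int_\Omega\Phi(S_h^af).
\end{equation}
\end{proposition}

The extension is built from the operators
\begin{equation}\label{D}
D_t:=e^{-t^2L/2}-e^{-t^2L}=2\int_{t/\sqrt2}^ts^2Le^{-s^2L}\,\frac{ds}s,
\end{equation}
whose kernels are $q_t:=k_{t/\sqrt2}-k_t$. For $y\in\Omega$, let $\theta_y$ be the
indicator function of $B(y,2\delta(y))\setminus\Omega$ divided by the measure of
this set. By \eqref{ext} at a boundary point nearest to $y$,
\begin{equation}\label{theta}
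0\le\theta_y\ls\delta(y)^{-n}\one_{B(y,2\delta(y))}.
\end{equation}
For $0<t<d$ and $z\in\rn$, define
\begin{equation}\label{psi}
m(y,t):=\int_\Omega q_t(z,y)\,dz,\qquad
\psi_{y,t}(z):=q_t(z,y)-m(y,t)\theta_y(z).
\end{equation}
Thus $\psi_{y,t}$ equals $q_t(\cdot,y)$ on $\Omega$ and has integral zero on
$\rn$. We need three lemmas. The first shows that the correction is small unless
$t$ is comparable to $\delta(y)$.

\begin{lemma}\label{l-mass}
For $y\in\Omega$ and $0<t<d$, we have
$|m(y,t)|\ls\min\{(\delta(y)/t)^\nu,\ t/\delta(y)\}$.
\end{lemma}

\begin{proof}
Write $\delta:=\delta(y)$. If $\delta\le t$, apply \eqref{holder} with $y'$ a
boundary point nearest to $y$, and integrate in the first variable.

Suppose that $\delta>t$, and let
$\varphi(z):=(1-2|z-y|/\delta)_+\in W^{1,2}_0(\Omega)$. Since
$0\le1-\varphi(z)\le2|z-y|/\delta$, the bound \eqref{size} gives
$$\Big|\int q_t(\cdot,y)(1-\varphi)\Big|\ls t/\delta.$$
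Put $w(z,s):=k_s(z,y)$ and $\zeta(z):=\exp(\min\{|z-y|,\delta\}/t)$. For
$t/\sqrt2\le s\le t$ we have $|s\nabla\zeta|\ls\zeta$ and, by \eqref{size},
$\|w(\cdot,s)\zeta\|_2^2\ls t^{-n}$. Lemma \ref{l-energy}, with $\tau=t/2$, yields
$$\int_{t/\sqrt2}^t\int_\Omega|s\nabla w|^2\zeta^2\,dz\,ds\ls t^{1-n}.$$
Moreover, $\int_{B(y,\delta)}\zeta^{-2}\ls t^n$. Since $\partial_sw=-2sLw$, it
follows from \eqref{form} and the Cauchy--Schwarz inequality that
\begin{align*}
\Big|\int q_t(\cdot,y)\varphi\Big|
&=2\Big|\int_{t/\sqrt2}^t\int_{B(y,\delta)}sA\nabla w\cdot\nabla\varphi\,dz\,ds\Big|\\
&\ls\delta^{-1}\,t^{(1-n)/2}\,t^{(n+1)/2}=t/\delta.\qedhere
\end{align*}
\end{proof}

We shall also use an elementary bound. If $\psi\in L^1(\rn)$ has integral zero
and $x\ne y$, then
\begin{equation}\label{cancel}
\cg\psi(x)\ls\frac1{|x-y|^{n+1}}\int_\rn|\psi(z)|\,|z-y|\,dz
+\esssup_{|z-y|\ge|x-y|/2}|\psi(z)|.
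\end{equation}
To see this, write
$\psi*\phi_s(x)=\int\psi(z)[\phi_s(x-z)-\phi_s(x-y)]\,dz$. Where
$|z-y|<|x-y|/2$, the bracket is $O(|z-y|\,|x-y|^{-n-1})$ by the mean value
theorem. Elsewhere, $|\phi_s(x-y)|\le|x-y|^{-n}$ obeys the same bound, and the
term with $\phi_s(x-z)$ is handled by $\|\phi_s\|_{L^1}\ls1$.

Let $\ch:=L^2(\Omega\times(0,d),\,dy\,dt/t)$.

\begin{lemma}\label{l-Pi}
The identity
\begin{equation}\label{Pi}
\int_\rn(\Pi g)\,\varphi=\int_0^d\!\!\int_\Omega g(y,t)
\Big(\int_\rn\psi_{y,t}\,\varphi\Big)\frac{dy\,dt}t\qquad(\varphi\in L^2(\rn))
\end{equation}
defines a bounded operator $\Pi:\ch\to L^2(\rn)$. For $x\in\rn$,
\begin{equation}\label{tail}
\cg(\Pi g)(x)\ls\int_0^d\!\!\int_\Omega\frac{|g(y,t)|}{|x-y|^{n+1}}\,dy\,dt.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{psi} and \eqref{theta},
$$\Big|\int\psi_{y,t}\,\varphi\Big|
\ls|D_t^*(\overline\varphi|_\Omega)(y)|+|m(y,t)|\,M\varphi(y).$$
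The first term has $\ch$-norm $O(\|\varphi\|_2)$, by \eqref{D} and
\eqref{square} for $L^*$. So does the second, because Lemma \ref{l-mass} gives
$\int_0^d|m(y,t)|^2\,dt/t\ls1$. Hence $\Pi$ is well defined and bounded.

Next, \eqref{size}, \eqref{theta} and $|m(y,t)|\ls t/\delta(y)$ give
$$|\psi_{y,t}(z)|\ls\frac t{|z-y|^{n+1}},\qquad
\int_\rn|\psi_{y,t}(z)|\,|z-y|\,dz\ls t.$$
So $\cg\psi_{y,t}(x)\ls t|x-y|^{-n-1}$ by \eqref{cancel}. Taking
$\varphi=\phi_s(x-\cdot)$ in \eqref{Pi} proves \eqref{tail}.
\end{proof}

\begin{lemma}\label{l-tent}
For $g\in\ch$, we have $\int_\rn\Phi(\cg(\Pi g))\ls\int_\Omega\Phi(\ca^ag)$.
\end{lemma}

\begin{proof}
Assume that the right side is finite. Then the sets
$$O_j:=\{x\in\Omega:\ \ca^ag(x)>2^j\},\qquad j\in\mathbb Z,$$
have finite measure. For each half-open dyadic cube $Q$, let
$$W_Q:=\{(y,t)\in\Omega\times(0,d):\ y\in Q,\ 2\ell(Q)\le at<4\ell(Q)\}.$$
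These sets partition $\Omega\times(0,d)$, and we consider only cubes with
$W_Q\ne\emptyset$. For such cubes, \eqref{int} gives $|3Q\cap\Omega|\gs|Q|$. Put
$$c_Q^2:=\iint_{W_Q}|g|^2\,\frac{dy\,dt}{t^{n+1}},\qquad
\sigma_Q^2:=\sum_{P\supseteq Q}c_P^2.$$
If $x\in3Q$ and $P\supseteq Q$, then $W_P\subset\Gamma_a(x)$. Hence
$\sigma_Q\le\ca^ag$ on $3Q$, and in particular $\sigma_Q<\infty$.

Let $\cd_j:=\{Q:\ 2^j<\sigma_Q\le2^{j+1}\}$. If $Q\in\cd_j$, then
$3Q\cap\Omega\subset O_j$. So $|Q|\ls|O_j|$, and $M\one_{O_j}\gs1$ on $Q$.
Therefore each cube of $\cd_j$ lies in a unique maximal cube of $\cd_j$, and the
family $\cd_j^*$ of maximal cubes satisfies
\begin{equation}\label{pack}
\sum_{R\in\cd_j^*}|R|\ls|O_j|.
\end{equation}
Moreover, $\sum_{Q\in\cd_j}c_Q^2\one_Q\le4^{j+1}$. Indeed, at any point, a finite
partial sum is bounded by $\sigma_Q^2$, where $Q$ is the smallest cube of that
sum containing the point.

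For $R\in\cd_j^*$, let $g_{j,R}$ be the restriction of $g$ to the union of the
$W_Q$ with $Q\in\cd_j$ and $Q\subset R$. Then $g=\sum_{j,R}g_{j,R}$ in $\ch$, and
$$\|g_{j,R}\|_\ch^2\ls\sum_{Q\in\cd_j,\,Q\subset R}c_Q^2|Q|\le4^{j+1}|R|.$$
Thus $\|\Pi g_{j,R}\|_2\ls2^j|R|^{1/2}$. The function $g_{j,R}$ vanishes outside
$R\times(0,4\ell(R)/a)$. So \eqref{tail} and the Cauchy--Schwarz inequality give,
for $x\notin3R$,
$$\cg(\Pi g_{j,R})(x)\ls\frac{\|g_{j,R}\|_\ch\,|R|^{1/2}\ell(R)}{|x-x_R|^{n+1}}
\ls2^j\Big(\frac{\ell(R)}{|x-x_R|}\Big)^{n+1}.$$
Since $\Pi g=\sum\Pi g_{j,R}$ in $L^2(\rn)$, we have
$\cg(\Pi g)\le\sum\cg(\Pi g_{j,R})$. By the subadditivity and continuity of
$\Phi$, Lemma \ref{l-mol}, \eqref{pack} and \eqref{series},
$$\int_\rn\Phi(\cg(\Pi g))\ls\sum_j\sum_{R\in\cd_j^*}\Phi(2^j)|R|
\ls\sum_j\Phi(2^j)|O_j|\ls\int_\Omega\Phi(\ca^ag).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
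Let $g:=12t^2Lu$. Then $g\in\ch$ by \eqref{square}, and $\ca^ag=12S_h^af$. Put
$$P_t:=4e^{-3t^2L/2}-3e^{-2t^2L}.$$
We have $P_0f=f$ and $D_t[g(\cdot,t)]=-t\partial_tP_tf$. Take $\varphi$ in
\eqref{Pi} vanishing outside $\Omega$, so that $\theta_y$ contributes nothing.
The fundamental theorem of calculus gives
\begin{equation}\label{repro}
(\Pi g)|_\Omega=\int_0^dD_t[g(\cdot,t)]\,\frac{dt}t=f-\lim_{t\to d}P_tf.
\end{equation}

{\it Case 1)} $\Omega$ is unbounded. By \eqref{size},
$\|e^{-t^2L}f\|_2\ls t^{-n/2}\|f\|_{L^1}$ for $f\in L^1\cap L^2$. By density and
contractivity, the limit in \eqref{repro} is zero for every $f\in L^2(\Omega)$.
We take $F:=\Pi g$ and apply Lemma \ref{l-tent}.

{\it Case 2)} $\Omega$ is bounded. Put $\lambda:=\|e^{-d^2L}f\|_2$. Poincar\'e's
inequality and \eqref{form} give
$\|w\|_2^2\ls\|\nabla w\|_2^2\ls\|Lw\|_2\|w\|_2$ for $w\in D(L)$. Hence
$\lambda\le\|u(\cdot,t)\|_2\ls\|Lu(\cdot,t)\|_2$ for $0<t<d$, and so
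$$\lambda^2\ls\int_{d/2}^d\int_\Omega|t^2Lu|^2\,\frac{dy\,dt}{t^{n+1}}.$$
Cover $\Omega$ by a fixed finite family of balls of radius $ad/4$ centered in
$\Omega$. For one of them, say $B$, the same inequality holds with $B\cap\Omega$
in place of $\Omega$. The set $(B\cap\Omega)\times(d/2,d)$ lies in $\Gamma_a(x)$
for every $x\in B$. Thus $S_h^af\gs\lambda$ on $B\cap\Omega$, which proves
\eqref{low}.

Now fix $y_0\in\Omega$, and let
$$b:=P_df-\Big(\int_\Omega P_df\Big)\theta_{y_0}.$$
This function has integral zero, is supported in a fixed cube $R$, and satisfies
$\|b\|_2\ls\lambda$. By \eqref{cancel} with $y=x_R$, Lemma \ref{l-mol} applies
and gives $\int\Phi(\cg b)\ls\Phi(\lambda)$. By \eqref{repro}, the function
$F:=\Pi g+b$ extends $f$. Lemma \ref{l-tent} and \eqref{low} give the required
bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Propositions \ref{p1}--\ref{p4} prove \eqref{chain} for every $a>0$ and
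$f\in L^2(\Omega)$, with infinite values allowed. Take $a=1/4$, $a=1/2$ and
$a=1$. This shows that each of $\|\cn_hf\|_{L^\Phi(\Omega)}$,
$\|\wS_hf\|_{L^\Phi(\Omega)}$ and $\|S_hf\|_{L^\Phi(\Omega)}$ is equivalent to
$\|f\|_{H_{\Phi,r}(\Omega)}$.

If $\Omega$ is bounded, the second term in \eqref{extra} equals
$\|e^{-d^2L}f\|_{L^1(\Omega)}/\Phi^{-1}(1)$. By H\"older's inequality and
\eqref{low}, applied to multiples of $f$, it is at most a constant times
$\|S_hf\|_{L^\Phi(\Omega)}$. So both quasi-norms \eqref{extra} are also
equivalent to $\|f\|_{H_{\Phi,r}(\Omega)}$.

Each space defined through $L$ is therefore the completion of
$H_{\Phi,r}(\Omega)\cap L^2(\Omega)$ for a quasi-norm equivalent to that of
$H_{\Phi,r}(\Omega)$. By \eqref{classical}, $H_{\Phi,r}(\Omega)$ is the quotient of
a complete space by a closed subspace, so it is complete. Also by
\eqref{classical}, $H_{\Phi,r}(\Omega)\cap L^2(\Omega)$ is dense in it. All the
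completions thus equal $H_{\Phi,r}(\Omega)$, which proves (i) and (ii).
\end{proof}

\begin{remark}
The Lipschitz condition entered only through Lemma \ref{l-geo}. Theorem
\ref{t1.1} therefore holds for every nonempty open set $\Omega\subsetneq\rn$
satisfying \eqref{int} and \eqref{ext}, and for cones of any aperture.
\end{remark}

\end{document}
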